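\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib,preprint]{revtex4-2}

\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Exact thermostatistics and noncommutativity-induced negative heat capacities of the Yukawa and Lee--Wick potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Noncommuting coordinates deform the conserved quantities of a central-force problem, and through them its statistical mechanics. For the Yukawa and Lee--Wick interactions this effect has been studied with a potential truncated at first order in the deformation parameter $\Theta$. Here we obtain the density of states and the partition function exactly, at a fixed value of either the rotation generator $J$ or the related constant $M$. We prove that noncommutativity alone can generate a negative microcanonical heat capacity. For point-like Yukawa particles with $|J|$ above an explicit value, this happens if and only if $\Theta J>0$. We also find the sharp hard-core radius that removes the effect at small $\Theta$. The Lee--Wick system has no negative heat capacity at fixed $J$, nor at fixed $M$ with $\Theta M\ge0$, but it acquires one in thin shells when $\Theta M$ is sufficiently negative. The classical canonical heat capacity always exceeds $1/2$, and its high-temperature limit is discontinuous at $\Theta=0$. Finally, when the full algebra is quantized, the Yukawa ground-state energy never falls below its commutative value. The collapse recently found in the truncated model is therefore absent.
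\end{abstract}


\maketitle

\section{Introduction}

Noncommutative (NC) coordinates were proposed as a way of building a minimal length into physics \cite{Snyder}, and they reappeared in string theory and field theory \cite{SW,Szabo}. Their consequences for central forces have been examined in quantum mechanics \cite{CST,GLR,NP} and in classical mechanics \cite{RSV,RV}. Their thermal effects have been studied for oscillators \cite{JJR,Zaim} and for a Fermi gas with conserved angular momentum \cite{SG}.

Negative heat capacities have a separate history, which began with self-gravitating matter \cite{LB}. They already occur in Padmanabhan's model of two particles in a box \cite{Pad}, which was adapted to short-range potentials in Ref.~\cite{Neves}. In small systems they can arise when a narrow well opens suddenly into a large region \cite{CG}. Their interplay with a conserved angular momentum was considered in Ref.~\cite{Laliena}.

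Sousa, Abreu, Mendes and Neves \cite{SAMN} joined these two subjects. They studied the Yukawa and Lee--Wick (LW) potentials at a fixed value of a deformed angular momentum $M$, working to first order in the NC parameter $\Theta$ and expanding the Boltzmann factor. They found smooth corrections for the Yukawa potential and a negative canonical heat capacity for the LW potential, which they cautioned might reflect the approximations. They concluded that noncommutativity alone does not produce a negative heat capacity, and they left the non-perturbative problem open.

Mendes and Neves \cite{MN} then quantized the first-order radial Yukawa Hamiltonian and diagonalized it numerically. They noted that the fluctuation formula forbids a negative canonical heat capacity. They also found a collapse instability driven by the $r^{-3}$ term. Their Hamiltonian is still the truncated one, and their argument does not apply to the microcanonical ensemble, where a negative heat capacity is possible.

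Our question is whether the untruncated deformation can give a negative heat capacity to a system that has none at $\Theta=0$. We show that it can, even for arbitrarily small $\Theta$, and that the weakly deformed system in which we find it is the Yukawa one. The main step is a change of variables in which the constrained phase-space measure is flat and $\Theta$ enters only through the shape of the integration domain. The sign of the heat capacity then becomes a question of convex geometry. Inequalities of Brunn--Minkowski type have been used before to prove concavity of entropies, for instance in mean-field models \cite{Berman}.

Section 2 sets up the model and derives the constrained measure. Section 3 treats the microcanonical ensemble and contains the main conclusions, Results 1--3. Section 4 treats the classical and quantum canonical ensembles, in Results 4 and 5. Section 5 summarizes and states what remains open.

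We set $\hbar=k_B=1$ and write $y_+=\max(y,0)$.

\section{The noncommutative classical model to all orders}

The relative motion of the two particles is governed by \cite{RV,SAMN}
\begin{equation}\label{model}
H=\frac{{\bf p}^2}{2m}+V(r)\;,\qquad \{x,y\}=\Theta\;,\qquad \{x_i,p_j\}=\delta_{ij}\;,
\end{equation}
with all other brackets zero. A hard core and a box restrict the separation to $b\le r\le R$, where $0\le b<R$. We keep the reduced mass $m$ distinct from the screening parameter $\mu$; Ref.~\cite{SAMN} takes $m=\mu$. Throughout,
\begin{equation}
s=r^2\;,\qquad q=\sqrt{p_x^2+p_y^2}\;,\qquad L=xp_y-yp_x\;.
\end{equation}

The variables $X=x+\Theta p_y/2$, $Y=y-\Theta p_x/2$, $z$ and ${\bf p}$ are canonical, and the transformation has unit Jacobian. The Liouville measure is therefore $d^3x\,d^3p$. It follows that an unconstrained classical ensemble does not depend on $\Theta$ at all, as was observed for the oscillator in Ref.~\cite{JJR}. Any classical thermal effect must come from a conservation law.

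The generator $J=Xp_y-Yp_x$ of rotations about the $z$ axis is conserved, and so is $M=J-m\Theta H$ \cite{RSV,RV}. Explicitly,
\begin{equation}\label{JM}
J=L+\frac{\Theta q^2}{2}\;,\qquad M=L-m\Theta V-\frac{\Theta p_z^2}{2}\;.
\end{equation}
The two coincide at $\Theta=0$. The reflection $(y,p_y)\to(-y,-p_y)$ reverses $\Theta$, $J$ and $M$ together, so only their relative signs matter.

On equatorial orbits, $z=p_z=0$, eliminating $L$ gives
\begin{equation}\label{planar}
H=\frac{p_r^2}{2m}+\frac{M^2}{2mr^2}+V\left(1+\frac{\Theta M}{r^2}\right)+\frac{m\Theta^2V^2}{2r^2}\;.
\end{equation}
For the Kepler potential these terms appear in Ref.~\cite{RV}. The third term is the NC potential of Refs.~\cite{SAMN,MN}, and the fourth is omitted there. In Ref.~\cite{SAMN} the third term is inserted into unconstrained phase-space integrals. We instead impose the value of $M$, or of $J$, by a delta function on the full phase space. This keeps all orders in $\Theta$, the non-equatorial orbits and the centrifugal barrier.

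To do so, fix ${\bf p}$ and $r$. Then $L={\bf x}\cdot(p_y,-p_x,0)$ equals $rq$ times a direction cosine, so it is uniformly distributed on $[-rq,rq]$ as ${\bf x}$ ranges over the sphere. For functions of $(r,q,p_z,L)$ we may therefore replace
\begin{equation}
d^3x\,d^3p\;\longrightarrow\;4\pi r^2dr\;2\pi q\,dq\,dp_z\,\frac{dL}{2rq}=2\pi^2\,ds\,dq\,dp_z\,dL\;,\qquad |L|\le rq\;.
\end{equation}
Since $\partial J/\partial L=\partial M/\partial L=1$, the delta function simply removes the $L$ integral. The constrained measure is the flat measure $2\pi^2ds\,dq\,dp_z$ on
\begin{equation}\label{domains}
D_J:\ \left|J-\frac{\Theta q^2}{2}\right|\le rq\;,\qquad\text{or}\qquad
D_M:\ q\ge a\equiv\frac1r\left|M+m\Theta V+\frac{\Theta p_z^2}{2}\right|\;,
\end{equation}
with $b^2\le s\le R^2$ and $q>0$. The first condition is equivalent to $s+2\Theta J\ge0$ and $q_-\le q\le q_+$, where
\begin{equation}\label{qpm}
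q_-(s)=\frac{2|J|}{\sqrt s+\sqrt{s+2\Theta J}}\;,\qquad q_+(s)=\frac{\sqrt s+\sqrt{s+2\Theta J}}{|\Theta|}\;,
\end{equation}
and $q_+=\infty$ at $\Theta=0$. At fixed $J$ we assume $R^2+2\Theta J>0$, so that $D_J$ has positive volume, and integrals over $s$ run over the allowed values.

The exact centrifugal energy is thus $q_-^2/2m$. For $\Theta J>0$ it tends to the finite value $J/m\Theta$ at the origin, so the barrier no longer shields the center.

\subsection{The Yukawa potential}

For $V_Y=-ke^{-\mu r}/r$, with $k,\mu>0$, we shall need the curvature in the variable $s$. With $u=\mu r$,
\begin{equation}\label{curv}
\frac{d^2V_Y}{ds^2}=-\frac{k}{4\mu s^3}\,u(3+3u+u^2)\,e^{-u}\;\ge\;-\frac{k}{\mu s^3}\;.
\end{equation}
The inequality follows by keeping the Taylor series of $e^u$ through fourth order:
\begin{equation}
4e^u-u(3+3u+u^2)\ge\tfrac16\left[(u^2-u-4)^2+(u-1)^2+7\right]>0\;.
\end{equation}

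\subsection{The Lee--Wick potential}

The LW potential, again with $k,\mu>0$, can be written as
\begin{equation}\label{LW}
V_{LW}=k\,\frac{1-e^{-\mu r}}{r}=k\int_0^\mu e^{-\nu\sqrt s}\,d\nu\;.
\end{equation}
A positive function is called log-convex if its logarithm is convex. Such functions are convex, and by H\"older's inequality their sums and integrals are again log-convex. Since $-\nu\sqrt s$ is convex, $V_{LW}$ is log-convex in $s$.

\section{Microcanonical properties and negative heat capacity}

\subsection{The microcanonical ensemble at fixed $J$ or $M$}

As in Refs.~\cite{Pad,SAMN}, the total energy $E$ includes the kinetic energy of the center of mass. Integrating over its three momenta gives, up to a constant factor,
\begin{equation}\label{g}
g(E)=\int_D (E-H)_+^{1/2}\,ds\,dq\,dp_z\;,\qquad S=\ln g\;,\qquad T=\frac{g}{g'}\;,
\end{equation}
where $D=D_J$ or $D_M$. Without the constraint, the same construction gives the density $\int r^2(E-V)_+^2dr$ used in those references.

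At fixed $J$ the $p_z$ integral equals $\pi\sqrt{m/2}\,(E-W)_+$, where $W=V+q^2/2m$. We drop the constant and set $P=\sqrt{2m(E-V)_+}$. Then
\begin{equation}\label{gJ}
g_J=\int ds\int_{q_-}^{q_+}dq\,(E-W)_+=\int ds\left[(E-V)\,q-\frac{q^3}{6m}\right]_{q=\min(q_-,P)}^{q=\min(q_+,P)}\;.
\end{equation}
Its derivatives are
\begin{equation}\label{gJder}
g_J'=\text{area of }\{(s,q):q_-\le q\le q_+,\ W<E\}\;,\qquad g_J''=\int_{q_-<P<q_+}\frac{m\,ds}{P}\;.
\end{equation}
At fixed $M$ we integrate over $q$ instead. With $\Pi^2=2m(E-V)-p_z^2$,
\begin{align}
g_M&=\frac{1}{2\sqrt{2m}}\int_{\Pi^2>a^2}\left[\Pi^2\arccos\frac a\Pi-a\sqrt{\Pi^2-a^2}\right]ds\,dp_z\;,\label{gM}\\
g_M'&=\sqrt{\frac m2}\int_{\Pi^2>a^2}\arccos\frac a\Pi\;ds\,dp_z\;,\qquad
g_M''=\sqrt{\frac m2}\int_{\Pi^2>a^2}\frac{m\,a\;ds\,dp_z}{\Pi^2\sqrt{\Pi^2-a^2}}\;.\label{gMder}
\end{align}
We use Eq.~(\ref{gMder}) only for $\Theta\ne0$, when $a>0$ almost everywhere.

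For both potentials $g$ and $g'$ are finite even at $b=0$, because $\int|V|^{3/2}ds<\infty$. The integrands of $g''$ are non-negative, so Tonelli's theorem shows that $g'$ is locally absolutely continuous. Hence $T$ is positive and locally absolutely continuous wherever $g>0$, and the heat capacity $C$ obeys
\begin{equation}\label{C}
\frac1C=\frac{dT}{dE}=1-\frac{g\,g''}{g'^2}
\end{equation}
for almost every such $E$. We say that the system \emph{has a negative heat capacity} if $T(E')>T(E'')$ for some $E'<E''$. Equivalently, $S$ is not concave.

We shall use two standard theorems \cite{Gardner,Prekopa}. Brunn's theorem states that the $n$-th root of the volume of the parallel $n$-dimensional sections of a convex set in $\mathbb R^{n+1}$ is concave on its support. Pr\'ekopa's theorem states that integrating a log-concave function over some of its variables leaves a log-concave function of the others.

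Suppose that the integration region in Eq.~(\ref{gJ}) and the function $W$ are both convex, possibly after an area-preserving change of coordinates. Adjoin a variable $h$ with $0\le h\le E-W$. This defines a convex set in four dimensions whose section at fixed $E$ has volume $g_J(E)$. By Brunn's theorem $g_J^{1/3}$ is concave. Together with $g_J''\ge0$ and Eq.~(\ref{C}), this gives
\begin{equation}\label{crit}
g_J\,g_J''\le\tfrac23\,g_J'^2\;,\qquad 1\le C\le3\;.
\end{equation}

\subsection{Thermodynamic properties of the NC Yukawa system}

\emph{A stability condition.} The Yukawa potential is not convex in $s$, but the centrifugal barrier can compensate for this. Make the area-preserving shear $q=q_-(s)+v$. The region becomes
\begin{equation}
0\le v\le q_+-q_-=\frac{2}{|\Theta|}\sqrt{s+\min(2\Theta J,0)}\;,
\end{equation}
which is convex. At $\Theta=0$ it is the half-strip $v\ge0$. In the coordinates $(s,v)$, with primes on $q_-$ denoting $d/ds$,
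\begin{equation}\label{hess}
W_{vv}=\frac1m\;,\qquad W_{ss}W_{vv}-W_{sv}^2=\frac1m\left[\frac{d^2V_Y}{ds^2}+\frac{(q_-+v)\,q_-''}{m}\right].
\end{equation}
Set $\lambda=1$ if $\Theta J\le0$, and $\lambda=1+2\Theta J/b^2$ if $\Theta J>0$ and $b>0$. Equation~(\ref{qpm}) can be rewritten as
\begin{equation}
q_-=|J|\int_0^1(s+2\Theta J\tau)^{-1/2}\,d\tau\;,
\end{equation}
in which $s+2\Theta J\tau\le\lambda s$. Hence $q_-\ge|J|(\lambda s)^{-1/2}$ and $q_-''\ge\frac34|J|(\lambda s)^{-5/2}$. By Eq.~(\ref{curv}), the bracket in Eq.~(\ref{hess}) is at least $s^{-3}[3J^2/(4m\lambda^3)-k/\mu]$. Thus $W$ is convex, and Eq.~(\ref{crit}) holds, whenever
\begin{equation}\label{stab}
J^2\ge\frac{4mk}{3\mu}\,\lambda^3\;.
\end{equation}

\emph{Point particles with $\Theta J>0$.} Now let $b=0$. We have $q_+-q_-=2r/|\Theta|$, and $q_+$ is bounded. Also $|V_Y+k/r|\le k\mu$, so $|W+k/r|\le B$ on the whole region for some constant $B$. Replacing $W$ by $-k/r$ in Eq.~(\ref{gJ}) gives, for $E<-k/R$,
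\begin{equation}
g_*(E)=\frac{4}{|\Theta|}\int_0^{k/|E|}r^2\left(\frac kr-|E|\right)dr=\frac{2k^3}{3|\Theta|E^2}\;.
\end{equation}
By Eqs.~(\ref{gJ}) and (\ref{gJder}), $g_J(E)$ lies between the two values $g_*(E\pm B)$, and $g_J'(E)$ lies between the two values $g_*'(E\pm B)$. Therefore
\begin{equation}\label{caloric}
T(E)=-\frac E2+O(1)\qquad(E\to-\infty)\;,
\end{equation}
a caloric curve whose mean slope corresponds to $C=-2$. In particular $T(E')>T(E'')$ for some $E'<E''$. At these two energies $g_J$ and $g_J'$ are continuous as $b\to0$, so the inequality survives a small hard core. We have proved the following.

\result{1}{Consider the Yukawa system at fixed $J$, with $J^2\ge4mk/3\mu$ and $\Theta$ of any size. If $\Theta J\le0$, which includes the commutative case, then $1\le C\le3$ for every $b$ and $R$. If $\Theta J>0$, the system has a negative heat capacity for $b=0$ and for all sufficiently small $b$.}

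\emph{Weak noncommutativity.} We next find how small the core must be, and treat fixed $M$ at the same time. Let $Q>0$ denote the fixed value of $J$ or $M$. Let $\Theta\to0^+$ with $Q,m,k,\mu,R$ fixed, and define
\begin{equation}
\epsilon_0=\frac{Q}{m\Theta}\;,\qquad r_0=\frac{k}{\epsilon_0}=\frac{mk\Theta}{Q}\;.
\end{equation}
At the distance $r_0$ the attraction $k/r$ equals the saturated barrier $\epsilon_0$. Below, all constants are independent of $\Theta$ and $b$, and the symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

Suppose first that $b\le\kappa r_0$, with fixed $0<\kappa<1$. Choose $\kappa'\in(\kappa,1)$ and consider the layer $\kappa r_0\le r\le\kappa' r_0$, whose width in $s$ is $\asymp\Theta^2$. There is a $\delta\in(0,1/4)$ such that, for small $\Theta$,
\begin{equation}\label{layer}
-\epsilon_0/\kappa\le V_Y\le-(1+3\delta)\,\epsilon_0
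\end{equation}
in this layer. We estimate its contribution to $g$ at the energy $E_1=-\delta\epsilon_0$.

At fixed $J$, Eq.~(\ref{qpm}) gives $q_\pm^2/2m=(1+o(1))\epsilon_0$ and $q_+-q_-\asymp1$. Thus $E_1-W\ge\delta\epsilon_0$, and the layer contributes at least a constant times $\Theta^2\,\Theta^{-1}$.

At fixed $M$, take $\epsilon_0/8\le q^2/2m\le\epsilon_0/4$, an interval of $q$ of length $\asymp\Theta^{-1/2}$. The constraint (\ref{domains}) reads
\begin{equation}
\left|V_Y+\frac{p_z^2}{2m}+\epsilon_0\right|\le\frac{rq}{m\Theta}\asymp\Theta^{-1/2}\;.
\end{equation}
By Eq.~(\ref{layer}), $-V_Y-\epsilon_0\asymp\Theta^{-1}$. The constraint therefore holds on an interval of $p_z$ of length $\asymp1$, located at $p_z\asymp\Theta^{-1/2}$. There $H\le-\epsilon_0/2$, so $E_1-H\ge\epsilon_0/4$. The contribution to Eq.~(\ref{g}) is at least a constant times $\Theta^2\,\Theta^{-1/2}\,\Theta^{-1/2}$. In both ensembles, then,
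\begin{equation}\label{lower}
g(E_1)\ge c\,\Theta\;,\qquad c>0\;.
\end{equation}

At any fixed energy, on the other hand, $g(E)$ tends to the commutative density with $b=0$. This follows by dominated convergence in Eq.~(\ref{g}): the indicator of $D$ converges almost everywhere, and the integrand is integrable over all $s\le R^2$, $q>0$ and $p_z$. The limit vanishes at
\begin{equation}
E_2=\min_{0<r\le R}\left[V_Y+\frac{Q^2}{2mr^2}\right]
\end{equation}
and is positive at any fixed $E_3>E_2$. Hence $S(E_3)-S(E_2)\to\infty$. By Eq.~(\ref{lower}), $S(E_2)-S(E_1)=O(|\ln\Theta|)$, while $E_2-E_1\asymp\Theta^{-1}$. The mean value theorem now gives energies $E'\in(E_1,E_2)$ and $E''\in(E_2,E_3)$ with
\begin{equation}\label{drop}
T(E')\ge\frac{c'}{\Theta\,|\ln\Theta|}\longrightarrow\infty\;,\qquad T(E'')\longrightarrow0\;.
\end{equation}

For the converse, work at fixed $J$ with $J^2>4mk/3\mu$, and suppose that $b\ge\kappa r_0$ with fixed $\kappa>1$. Choose the constant $\Lambda$ so large that Eq.~(\ref{stab}) holds for a core of radius $r_1=\Lambda\sqrt\Theta$. If $b\ge r_1$, Eq.~(\ref{crit}) applies directly. Otherwise write $g_J=g_o+g_i$, where the two terms come from $r>r_1$ and $r<r_1$. The outer term satisfies $g_og_o''\le\frac23g_o'^2$.

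In the inner region $q\asymp\Theta^{-1/2}$. For $r\le\sqrt{r_0r_1}$ we have $q_-^2/2m=(1+o(1))\epsilon_0$ and $V_Y\ge-\epsilon_0/\kappa$. For larger $r$ we have $V_Y=O(\Theta^{-3/4})$. Hence $c_1/\Theta\le W\le c_2/\Theta$ in the whole inner region, with $c_1,c_2>0$. Equation~(\ref{gJder}) then shows that $g_i'=O(\Theta^{1/2})$ and $g_i''=O(\Theta^{3/2})$. Both vanish for $E<c_1/\Theta$, and $g_i''$ also vanishes for $E>c_2/\Theta$.

For $E\ge c_1/\Theta$, the range $R/2\le r\le R$ alone gives $g_o'\ge c_3\Theta^{-1/2}$ with $c_3>0$. Thus $g_i'\le O(\Theta)\,g_o'$ at all energies, and integration gives $g_i\le O(\Theta)\,g_o$. Wherever $g_i''\ne0$ we also have $g_o\le(E+k/r_1)\,g_o'=O(\Theta^{-1})\,g_o'$, so that $g_og_i''\le O(\Theta)\,g_o'^2$. Altogether, for small $\Theta$,
\begin{equation}
g_J\,g_J''\le\big(1+O(\Theta)\big)\left(\tfrac23+O(\Theta)\right)g_o'^2<g_J'^2\;,
\end{equation}
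and Eq.~(\ref{C}) gives $C>0$.

\result{2}{Consider the Yukawa system with $Q>0$ and $\kappa>0$ fixed, and with $\Theta>0$ sufficiently small. If $\kappa<1$ and $b\le\kappa\,mk\Theta/Q$, it has a negative heat capacity both at fixed $J=Q$ and at fixed $M=Q$, with the temperature drop (\ref{drop}). If $\kappa>1$, $b\ge\kappa\,mk\Theta/Q$ and $Q^2>4mk/3\mu$, it has none at fixed $J=Q$.}

At fixed $J$, the critical core radius is therefore asymptotic to $mk\Theta/J$. By Result 1, the commutative system with $Q^2\ge4mk/3\mu$ has no negative heat capacity for any $b$ and $R$. In both ensembles the effect is then due to noncommutativity alone. The deformation opens a narrow well behind the centrifugal barrier, which creates a landscape of the type described in Ref.~\cite{CG}. In that well $\Theta Q/r^2\asymp\Theta^{-1}$, far outside the perturbative domain $\Theta M/r^2\ll1$ of Ref.~\cite{SAMN}.

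\subsection{Thermodynamic properties of the NC Lee--Wick system}

\emph{Fixed $J$.} Squaring the constraint (\ref{domains}) gives
\begin{equation}
s\ge\frac{J^2}{q^2}-\Theta J+\frac{\Theta^2q^2}{4}\;.
\end{equation}
The right side is convex in $q>0$, so the region in the $(s,q)$ plane is convex for all $\Theta$ and $J$. By Eq.~(\ref{LW}), $W$ is convex as well. Equation~(\ref{crit}) therefore holds with no restriction on the parameters.

\emph{Fixed $M$ with $\Theta M\ge0$.} The case $\Theta=0$ has just been covered, so we may take $\Theta>0$ and $M\ge0$. Substitute $|p_z|=e^\eta$. The function
\begin{equation}
f(s,\eta)=M+m\Theta V_{LW}+\tfrac12\Theta\,e^{2\eta}
\end{equation}
is a sum of log-convex terms, so it is log-convex. The domain $D_M$ is described by $\ln f-\frac12\ln s-\ln q\le0$, and it is therefore convex in $(s,q,\eta)$. The Hamiltonian $H=V_{LW}+(q^2+e^{2\eta})/2m$ is convex in the same variables. The integrand of
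\begin{equation}
g_M(E)=2\int_{D_M}e^\eta\,(E-H)_+^{1/2}\,ds\,dq\,d\eta\;,
\end{equation}
including the indicator of $D_M$, is then log-concave in $(s,q,\eta,E)$. By Pr\'ekopa's theorem, $S$ is concave.

The same reasoning applies to the first-order prescription of Ref.~\cite{SAMN}, provided that its integrals are not expanded. For $\Theta M\ge0$ the potential $V_{LW}(1+\Theta M/s)$ is log-convex, so $\int\sqrt s\,[E-V_{LW}(1+\Theta M/s)]_+^2\,ds$ is log-concave in $E$.

\emph{Fixed $M$ with $\Theta M<0$.} The sign condition cannot be dropped. Let $f_0=M+m\Theta V_{LW}(R)$, and assume that $\sigma=-1-\Theta f_0/R^2$ is positive. As $b\to R$, the ratio $g_M(E)/(R^2-b^2)$ tends to a function $G(E)$. This function and its derivatives are given by Eqs.~(\ref{gM}) and (\ref{gMder}), with $r=R$ and without the $s$ integral. At $r=R$,
\begin{equation}
\Pi^2-a^2=2m(E-E_c)+\sigma p_z^2-\frac{\Theta^2p_z^4}{4R^2}\;,\qquad E_c=V_{LW}(R)+\frac{f_0^2}{2mR^2}\;.
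\end{equation}
For $E\ge E_c$ this is positive on a fixed small range $0<|p_z|<p_0$, on which $a$ is bounded away from zero. Hence $G(E_c)>0$. For $E$ slightly above $E_c$,
\begin{equation}
G''(E)\ge c\int_0^{p_0}\frac{dp_z}{\sqrt{2m(E-E_c)+\sigma p_z^2}}\;,\qquad c>0\;,
\end{equation}
which diverges as $E\downarrow E_c$. Since $G'$ stays bounded, $GG''>G'^2$ on an interval. Thus $\ln G$ strictly violates concavity at some three energies. The function $\ln g_M$ does so at the same energies once $b$ is close enough to $R$.

\result{3}{At fixed $J$, the LW system has $1\le C\le3$ for all $\Theta$, $J$, $b$ and $R$. At fixed $M$, it has no negative heat capacity if $\Theta M\ge0$. If instead $\Theta M+m\Theta^2V_{LW}(R)<-R^2$, it has a negative heat capacity at fixed $M$ for all $b$ sufficiently close to $R$.}

\section{Boltzmann--Gibbs statistics without truncation}

In the canonical ensemble we keep only the relative motion, as in Ref.~\cite{SAMN}, so that $Z=2\pi^2\int_De^{-\beta H}ds\,dq\,dp_z$. With $\gamma=\sqrt{\beta/2m}$, the Gaussian integrals give
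\begin{align}
Z_J&=\frac{2\pi^3m}{\beta}\int ds\;e^{-\beta V}\left[\operatorname{erf}(\gamma q_+)-\operatorname{erf}(\gamma q_-)\right],\label{ZJ}\\
Z_M&=2\pi^2\sqrt{\frac{\pi m}{2\beta}}\int ds\,dp_z\;e^{-\beta(V+p_z^2/2m)}\operatorname{erfc}(\gamma a)\;.\label{ZM}
\end{align}
These expressions hold for any central potential and for all $\Theta$ and $\beta$.

\subsection{Heat capacity for the classical Yukawa and Lee--Wick systems}

Assume that $V$ is bounded. This covers the LW potential with $b\ge0$ and the Yukawa potential with $b>0$. The fluctuation formula $C_V=\beta^2\operatorname{Var}H$ excludes negative values, as emphasized in Ref.~\cite{MN}, and here it gives more.

The constraint on $J$ does not involve $p_z$. The constraint on $M$ does not involve the component of ${\bf p}$ along $(x,y,0)$. In each case one momentum component is an independent Gaussian variable, which contributes exactly $1/2$ to $C_V$. The rest of $H$ is not constant, so $C_V>1/2$.

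Now let $\beta\to0$. At fixed $J$ with $\Theta\ne0$, the function $W$ is bounded, so $C_V=\frac12+\beta^2\operatorname{Var}W\to\frac12$.

At fixed $M$ with $\Theta\neq0$, put $q=\beta^{-1/2}\tilde q$ and $p_z=\beta^{-1/4}\tilde p$. The energy and the constraint become
\begin{equation}
\beta H=\frac{\tilde q^2}{2m}+\frac{\beta^{1/2}\tilde p^2}{2m}+\beta V\;,\qquad
\left|\frac{\Theta\tilde p^2}{2}+\beta^{1/2}(M+m\Theta V)\right|\le r\tilde q\;.
\end{equation}
For small $\beta$ the constraint bounds $\tilde p^2$ by a constant times $1+\tilde q$. For $n=0,1,2$, the quantity $|\beta H|^ne^{-\beta H}$ is bounded by a constant times $e^{-\tilde q^2/4m}$. Dominated convergence therefore applies to $Z_M$ and to the first two moments of $\beta H$. In the limit, $\tilde p$ ranges over an interval of length $2\sqrt{2r\tilde q/|\Theta|}$, which gives
\begin{equation}\label{highT}
Z_M\simeq\frac{8\pi^2}{5}\,\Gamma\!\left(\tfrac34\right)\sqrt{\frac{2}{|\Theta|}}\,\left(R^{5/2}-b^{5/2}\right)\left(\frac{2m}{\beta}\right)^{3/4}.
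\end{equation}
The limiting weight of $\tilde q$ is proportional to $\tilde q^{1/2}e^{-\tilde q^2/2m}$. Thus $\beta H$ has a limiting gamma distribution of shape $3/4$, and $C_V\to3/4$.

At $\Theta=0$ we scale both $q$ and $p_z$ by $\beta^{-1/2}$. The constraint disappears in the limit, and the same argument gives $C_V\to1$.

\result{4}{For a bounded central potential, $C_V>1/2$ at every temperature and every $\Theta$, at fixed $J$ or fixed $M$. As $\beta\to0$, $C_V$ tends to $1$ if $\Theta=0$. For any $\Theta\ne0$ it tends to $1/2$ at fixed $J$ and to $3/4$ at fixed $M$.}

The lower bound is thus sharp at fixed $J$. Moreover, the limits $\Theta\to0$ and $\beta\to0$ do not commute, and Eq.~(\ref{highT}) is proportional to $|\Theta|^{-1/2}$. An expansion in $\Theta$ cannot be uniform at high temperature, however small $|\beta V|$ may be.

\subsection{Ground state and partition function for the quantum Yukawa system}

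We finally turn to the collapse found in Ref.~\cite{MN}, and quantize the algebra (\ref{model}) itself. On momentum-space wave functions,
\begin{equation}
\hat x=i\partial_{p_x}-\tfrac12\Theta p_y\;,\qquad \hat y=i\partial_{p_y}+\tfrac12\Theta p_x\;,\qquad \hat z=i\partial_{p_z}\;.
\end{equation}
The operator $\hat r^2=\hat x^2+\hat y^2+\hat z^2$ is a Landau Hamiltonian in momentum space, a structure familiar from Refs.~\cite{GLR,NP}. We use the identity
\begin{equation}
-V_Y=\int_0^\infty w(t)\,e^{-tr^2}dt\;,\qquad w(t)=\frac{k\,e^{-\mu^2/4t}}{\sqrt{\pi t}}>0\;,
\end{equation}
and define
\begin{equation}
\hat H_\Theta=\frac{{\bf p}^2}{2m}-K_\Theta\;,\qquad K_\Theta=\int_0^\infty w(t)\,F_t\,dt\;.
\end{equation}
There are two usual orderings. The prescription $V_Y(\hat r)$ corresponds to $F_t=e^{-t\hat r^2}$. The Weyl, or star-product, prescription corresponds to $F_t=\int d^3\xi\,\varphi_t(\xi)\,e^{i\xi\cdot\hat{\bf x}}$, where $\varphi_t(\xi)=(4\pi t)^{-3/2}e^{-\xi^2/4t}$. At $\Theta=0$ both reduce to convolution with $\varphi_t$.

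Both orderings satisfy
\begin{equation}\label{dia}
|F_t\psi|\le\varphi_t*|\psi|\ \ \text{pointwise in }{\bf p}\;,\qquad \|F_t\|\le\frac1{1+t|\Theta|}\;.
\end{equation}
For the first ordering, the pointwise bound is the diamagnetic inequality, which states that a magnetic heat semigroup is dominated in this sense by the free one \cite{AHS}. The norm bound follows from $\hat r^2\ge|\Theta|$. For the second ordering, the pointwise bound holds because $e^{i\xi\cdot\hat{\bf x}}$ is a translation in ${\bf p}$ multiplied by a phase. The norm bound follows because the Weyl-ordered operator $e^{-t(x^2+y^2)}$ has eigenvalues $(1-t|\Theta|)^n/(1+t|\Theta|)^{n+1}$, $n=0,1,\dots$ \cite{Cahill}.

For $\Theta\ne0$ the integral defining $K_\Theta$ thus converges in norm, with $\|K_\Theta\|\le k\sqrt{\pi/|\Theta|}$. In particular $\hat H_\Theta$ is self-adjoint without any cutoff. The kinetic energy depends only on $|\psi({\bf p})|$, so Eq.~(\ref{dia}) gives
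\begin{equation}\label{ground}
\langle\psi,\hat H_\Theta\psi\rangle\ge\big\langle|\psi|,\hat H_0|\psi|\big\rangle\ge E_0\|\psi\|^2\;,\qquad E_0\equiv\inf\operatorname{spec}\hat H_0\ge-\frac{mk^2}{2}\;.
\end{equation}
The last inequality follows from $V_Y\ge-k/r$. Hard walls only restrict the admissible states $\psi$, so they preserve this bound.

To obtain a finite partition function, we confine the system with a harmonic trap. Let
\begin{equation}
A_\Theta=\frac{{\bf p}^2}{2m}+\frac12m\omega^2\hat r^2\;,\qquad {\cal Z}_\Theta=\operatorname{Tr}e^{-\beta(A_\Theta-K_\Theta)}\;.
\end{equation}
We have ${\cal Z}_0<\infty$, because $\hat H_0\ge{\bf p}^2/4m-mk^2$. The diamagnetic inequality and Trotter's formula give $|e^{-tA_\Theta}\psi|\le e^{-tA_0}|\psi|$.

Let $K_\Theta^\tau$ be the part of $K_\Theta$ with $t\le\tau$, which is bounded even at $\Theta=0$. In the Dyson series in $K_\Theta^\tau$, every term is dominated pointwise by the corresponding commutative term. Hence
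\begin{equation}
\big|e^{-\beta(A_\Theta-K_\Theta^\tau)/2}\psi\big|\le e^{-\beta(A_0-K_0^\tau)/2}|\psi|\;.
\end{equation}
An operator dominated in this way by a Hilbert--Schmidt operator has no larger Hilbert--Schmidt norm \cite{Simon}. Using also $K_0^\tau\le K_0$ and the min--max principle, we obtain
\begin{equation}
\operatorname{Tr}e^{-\beta(A_\Theta-K_\Theta^\tau)}\le\operatorname{Tr}e^{-\beta(A_0-K_0^\tau)}\le{\cal Z}_0\;.
\end{equation}
It follows that ${\cal Z}_\Theta\le e^{\beta\|K_\Theta-K_\Theta^\tau\|}{\cal Z}_0$. For $\Theta\ne0$ the exponent vanishes as $\tau\to\infty$.

\result{5}{For either ordering and every $\Theta$, the quantum NC Yukawa Hamiltonian satisfies $\hat H_\Theta\ge E_0\ge-mk^2/2$, where $E_0$ is the bottom of the commutative spectrum. In a harmonic trap, ${\cal Z}_\Theta(\beta)\le{\cal Z}_0(\beta)<\infty$ at every temperature.}

In units $m=k=1$, no level lies below $-1/2$. By comparison, at $\Theta=0.3$ the truncated radial Hamiltonian of Ref.~\cite{MN} has a level near $-10^2$ for $b=0.05$ and near $-10^6$ for $b=0.005$. These levels have no counterpart when the full algebra is quantized.

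\section{Conclusions}

We have carried out the non-perturbative analysis that was left open in Ref.~\cite{SAMN}. At fixed $J$ or $M$, the density of states and the partition function are given exactly by Eqs.~(\ref{gJ}), (\ref{gM}), (\ref{ZJ}) and (\ref{ZM}).

The exact treatment changes the perturbative picture. The canonical heat capacity is always positive, and for $\Theta M\ge0$ the LW system has no negative microcanonical heat capacity either. The Yukawa system, whose first-order corrections are smooth, does acquire a negative microcanonical heat capacity, at parameters for which the commutative system provably has none. Noncommutativity can therefore be the sole cause of the effect. For point particles with $J^2\ge4mk/3\mu$, the exact criterion is $\Theta J>0$. In the quantum theory, the deformation never lowers the Yukawa ground-state energy or the free energy of the trapped system.

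Some questions are not settled here. The constant in Eq.~(\ref{stab}) is sufficient, and we do not claim that it is optimal. At fixed $M$ we have proved only one side of the core-radius threshold, and for the LW system with $\Theta M<0$ we have treated only the thin shells of Result 3. Results 1--4 concern the classical model, and we have not shown that the negative heat capacity survives quantization. When $r_0$ is smaller than the quantum length $\sqrt{|\Theta|}$, that question calls for a separate analysis.

\end{document}
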